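\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title[A short proof of selection in a linear quadratic MFG]{A short proof of the selection of equilibria in a linear quadratic mean-field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Delarue and Foguen Tchuendom studied a linear quadratic mean-field game with three equilibria. They proved that the middle one has the least cost, whereas a vanishing common noise and the limit of the $N$-player game both select the two outer ones, each with probability $1/2$. We give a short and self-contained proof of their theorem. With a common noise, the terminal value of the mean has an explicit density, and Laplace's method gives its limit. With $N$ players, the terminal value of the empirical mean is enclosed, up to a negligible error, between two variables whose densities are asymptotically the same as this one.
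\end{abstract}

\maketitle

\section{Introduction}

\subsection{The selection problem for MFGs}
Mean-field games (MFGs), which go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, describe symmetric stochastic differential games with many players. When the players have an incentive to imitate one another, an MFG may have several equilibria, even if each $N$-player game has only one. Compactness arguments \cite{Lacker} show that limits of Nash equilibria are MFG equilibria in a weak sense, but do not tell which equilibria arise.

Foguen Tchuendom \cite{Foguen} found a class of linear quadratic MFGs in which a common noise restores uniqueness. For a game of this class with three equilibria, Delarue and Foguen Tchuendom \cite{DFT} compared three rules of selection:
\begin{enumerate}
\item keep the equilibrium of least cost;
\item add a common noise and let its intensity tend to $0$;
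\item solve the $N$-player game and let $N$ tend to infinity.
\end{enumerate}
The first rule gives one equilibrium, and the other two give the uniform law on the remaining pair. Our purpose is to prove this theorem more simply.

\subsection{Earlier approaches}
The proof in \cite{DFT} treats the mean of the population as a diffusion whose drift solves a viscous Burgers equation, and which starts at the shock of the inviscid limit. It estimates the drift close to the shock. Following the analysis of the Peano phenomenon in \cite{BB,DF}, it then shows that the mean reaches a transition point and does not come back. For the $N$-player game, a comparison argument and $L^1$ stability are also needed.

In potential games, the selected equilibria are expected to minimize the potential; see \cite{CDFP,CD} for finite state spaces. Two recent papers are close to ours. Cecchin and Dianetti \cite{CDi} identify the mean with the optimal path of a control problem and conclude by compactness and symmetry. They recover the theorem of \cite{DFT} in part: their coefficients are smoother, and their $N$-player game is different, since each player is counted in the mean to which she reacts. The averaged system is then closed, which is not the case in \cite{DFT}. Daudin, Jackson and Seeger \cite{DJS} treat general submodular potential games by enclosing the $N$-player feedback between two $O(1/N)$ translates of the gradient of a value function. They require the potential to have a unique, stable minimizer, whereas here it has two. We know of no proof of the full statement other than the original one.

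\subsection{Summary of the argument and organization of the paper}
The proof rests on two observations. First, the Cole--Hopf transform gives the \emph{law} of the terminal mean, and not only the drift. For a noise of intensity $\eps$, the density is proportional to $\exp(S/\eps^2)$, where $S$ is even and has two maximizers. A change of the terminal condition of size $o(\eps^2)$ in $L^1(\RR)$ multiplies this density by $1+o(1)$.

Second, the $N$-player game, for which $\eps^2=\sigma^2/N$, is such a change. The error in its terminal condition is small, and it vanishes unless the mean is near a kink of the terminal function. Outside a very rare event, it is dominated by a function of integral $O(N^{-7/6})$. The behavior of the process near the shock therefore never has to be examined.

The tools are not new. Lemma \ref{lem:CH} combines the transform of Cole and Hopf \cite{Cole,Hopf} with Doob's $h$-transform, in the form often called the F\"ollmer drift \cite{Follmer}. The idea of comparing the $N$-player system with a Burgers equation whose terminal condition is modified near a kink comes from \cite[Section 6.2]{DFT}. So do the linearization in Lemma \ref{lem:comp} and the use of a Gaussian tail to absorb a factor $e^{CN}$. The modification made there is larger than $1/N$ in $L^1$; we bring it below $1/N$ by bounding the players' deviations on average rather than one by one. Beyond basic stochastic calculus, no outside result is used.

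Section \ref{se:statements} states the theorem, and Section \ref{se:cost} deals with the first rule. Section \ref{se:field} contains two lemmas on the Burgers equation. The second and third rules are treated in Sections \ref{se:noise} and \ref{se:N}.

\section{Notations and statements}\label{se:statements}

\subsection{Description of the games}
Fix $T>0$, $\delta\in(0,T)$, $\kappa\in\RR$ and $\sigma,\sigma_0\ge0$. Let $\eta$ solve
\[
\dot\eta_t=\eta_t^2-2\kappa\eta_t-1,\qquad \eta_T=1 .
\]
The solution stays between $1$ and $\kappa+\sqrt{1+\kappa^2}$, so it exists on $[0,T]$. Put
\[
w_t=\exp\int_t^T(\eta_s-\kappa)\,ds,\qquad k_t=\int_0^tw_s^{-2}\,ds,\qquad K=k_T,\qquad r=k_T-k_\delta .
\]
Note that $w_T=1$ and $0<r<K$. The interaction is through the function
\[
g=-\varphi,\qquad \varphi(x)=\max\bigl(-1,\min(1,x/r)\bigr).
\]

All the players solve a problem of the following form. We are given the augmented filtration $(\cF_t)$ of finitely many independent Brownian motions, a linear combination $M$ of these, and a bounded $\cF_T$-measurable variable $\gamma$. Over progressively measurable controls $\alpha$ with $\EE\int_0^T\alpha_t^2dt<\infty$, the player minimizes
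\begin{equation}\label{eq:control}
J(\alpha)=\frac12\EE\Bigl[\int_0^T(\alpha_t^2+X_t^2)\,dt+(X_T+\gamma)^2\Bigr],\qquad
dX_t=(\kappa X_t+\alpha_t)\,dt+dM_t,\quad X_0=0 .
\end{equation}

\subsubsection*{The mean-field game}
The filtration is generated by $W$ and $B$, and $M=\sigma W+\sigma_0B$. If $\sigma_0>0$, an equilibrium is a continuous process $\mu$, adapted to the filtration $(\cF^B_t)$ of $B$, such that the optimal state for $\gamma=g(\mu_T)$ satisfies $\mu_t=\EE[X_t\,|\,\cF_T^B]$ for all $t$. If $\sigma_0=0$, we require instead that $\mu$ be deterministic and that $\mu_t=\EE X_t$.

\subsubsection*{The $N$-player game}
Here $N\ge2$, and the filtration is generated by $W^1,\dots,W^N$. Player $i$ has control $\alpha^i$ and state $X^i$, with $M=\sigma W^i$ and with $\gamma$ equal to
\begin{equation}\label{eq:gamma}
\gamma^i=g\Bigl(\frac1{N-1}\sum_{j\ne i}X_T^j\Bigr).
\end{equation}
Controls are in open loop, so $\gamma^i$ does not depend on $\alpha^i$. A Nash equilibrium is a tuple $(\alpha^1,\dots,\alpha^N)$ in which each $\alpha^i$ solves \eqref{eq:control} for these data. We write $\mu^N=\frac1N\sum_iX^i$.

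\subsection{Best responses}
The following completion of the square is classical.

\begin{lem}\label{lem:best}
Let $h_t=\EE[\gamma\,|\,\cF_t]$. Problem \eqref{eq:control} has a unique solution. It is given by $\alpha_t=-\eta_tX_t-w_t^{-1}h_t$ and
\begin{equation}\label{eq:state}
w_t^{-1}X_t=-\int_0^th_s\,dk_s+\int_0^tw_s^{-1}\,dM_s .
\end{equation}
\end{lem}

\begin{proof}
For any control $\alpha$, apply It\^o's formula to $\frac12\eta_tX_t^2+w_t^{-1}h_tX_t$, whose terminal value is $\frac12X_T^2+\gamma X_T$. The stochastic integrals are centered, because $h$ is bounded and $\sup_t|X_t|\in L^2$. The brackets do not involve $\alpha$. The equations for $\eta$ and $w$ then give
\[
J(\alpha)=c+\frac12\EE\int_0^T(\alpha_t+\eta_tX_t+w_t^{-1}h_t)^2\,dt ,
\]
with $c$ independent of $\alpha$. The square vanishes exactly for the stated feedback, and the resulting linear equation for $X$ is solved by \eqref{eq:state}.
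\end{proof}

Suppose that $\sigma_0=0$. Then $A=g(\mu_T)$ is a constant, and \eqref{eq:state} gives $\EE X_t=-Aw_tk_t$. The equilibrium condition becomes $A=\varphi(AK)$. Since $K>r$, there are exactly three equilibria:
\begin{equation}\label{eq:three}
\mu^A_t=-Aw_tk_t,\qquad A\in\{-1,0,1\}.
\end{equation}
We denote their costs by $J_A$.

\subsection{Main statement}
Here is the main theorem of \cite{DFT} (Theorem 4 of the arXiv version, in the precise form given in its Sections 3, 5.1 and 6.1). Laws of processes are taken on $\mathcal C([0,T];\RR)$.

\begin{thm}\label{thm:main}
The three rules of selection give the following results.
\begin{enumerate}
\item[(i)] For $\sigma_0=0$, we have $J_0<J_{1}$ and $J_0<J_{-1}$.
\item[(ii)] For every $\sigma_0>0$, the MFG has a unique equilibrium $\mu^{\sigma_0}$. As $\sigma_0\to0$, the law of $w^{-1}\mu^{\sigma_0}$ converges weakly to $\frac12\delta_k+\frac12\delta_{-k}$.
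\item[(iii)] Let $\sigma>0$. For every $N\ge2$, the $N$-player game has a Nash equilibrium. For any sequence of Nash equilibria, the law of $w^{-1}\mu^N$ converges weakly to $\frac12\delta_k+\frac12\delta_{-k}$ as $N\to\infty$.
\end{enumerate}
\end{thm}

By \eqref{eq:three}, the limit in (ii) and (iii) gives probability $1/2$ to each of the equilibria $A=\pm1$. In \cite{DFT}, the convergence in (iii) is stated for the solution of the first order conditions of the game. These are \eqref{eq:gamma} and \eqref{eq:state} for each player, so by Lemma \ref{lem:best} their solutions are exactly the Nash equilibria.

\section{Minimal cost selection}\label{se:cost}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $X^A$ and $\alpha^A$ be the state and the control in the equilibrium $A$. By Lemma \ref{lem:best}, $X^0$ and $\alpha^0$ are centered, $X^A=X^0+\mu^A$, and $\alpha^A=\alpha^0+a^A$ with $a^A$ deterministic. The cross terms in the cost thus have mean zero, and
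\[
J_A=J_0+\frac12\int_0^T\bigl[(a^A_t)^2+(\mu^A_t)^2\bigr]dt+\frac12(\mu^A_T+A)^2 .
\]
For $A=\pm1$, the path $\mu^A$ is not identically zero, so $J_A>J_0$.
\end{proof}

\section{The decoupling field and related estimates}\label{se:field}

From now on we use the clock $s=k_t\in[0,K]$. By L\'evy's characterization, $\beta_{k_t}=\int_0^tw_q^{-1}dB_q$ defines a Brownian motion $\beta$ for the time-changed filtration, and the same holds with $W^i$ in place of $B$. In this clock, both $w^{-1}\mu^{\sigma_0}$ and $w^{-1}\mu^N$ will have the following form.

\begin{defi}
Let $\eps>0$, and let $\beta$ be a Brownian motion for some filtration $(\mathcal G_s)_{0\le s\le K}$. An \emph{$\eps$-pair} $(U,V)$ consists of a continuous $(\mathcal G_s)$-martingale $V$ with values in $[-1,1]$ and of the process
\[
U_s=\int_0^sV_q\,dq+\eps\beta_s,\qquad s\in[0,K].
\]
\end{defi}

\subsection{The law of the terminal value}
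Let $\psi:\RR\to\RR$ be bounded and Lipschitz continuous. Set $\Psi(x)=\int_0^x\psi$ and
\[
H(s,x)=\EE\exp\bigl(\eps^{-2}\Psi(x+\eps\beta_{K-s})\bigr),\qquad
\theta=\eps^2\,\frac{\partial_xH}{H},\qquad
\Lambda=\mathrm{Lip}(\psi)+\eps^{-2}\|\psi\|_\infty^2 .
\]

\begin{lem}\label{lem:CH}
The function $\theta$ is continuous on $[0,K]\times\RR$ and $\theta(K,\cdot)=\psi$. For $s<K$, it is smooth and satisfies
\begin{equation}\label{eq:burgers}
\partial_s\theta+\theta\,\partial_x\theta+\tfrac12\eps^2\partial^2_{xx}\theta=0,\qquad
|\theta|\le\|\psi\|_\infty,\qquad|\partial_x\theta|\le\Lambda .
\end{equation}
Moreover, let $Z$ be the strong solution of
\begin{equation}\label{eq:Z}
dZ_s=\theta(s,Z_s)\,ds+\eps\,d\beta_s,\qquad Z_0=0 .
\end{equation}
Then $Z_K$ has a density proportional to
\begin{equation}\label{eq:density}
\exp\Bigl(\frac1{\eps^2}\Bigl[\Psi(x)-\frac{x^2}{2K}\Bigr]\Bigr).
\end{equation}
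\end{lem}

\begin{proof}
Since $\Psi$ has at most linear growth, $H$ is finite and positive. For $s<K$, it is a smooth solution of $\partial_sH+\frac12\eps^2\partial^2_{xx}H=0$, and the equation for $\theta$ follows by differentiation. Let $\langle\cdot\rangle$ denote the average under the law of $x+\eps\beta_{K-s}$, weighted by $\exp(\Psi/\eps^2)$ and normalized. Differentiating under the expectation, we get
\[
\theta=\langle\psi\rangle,\qquad
\partial_x\theta=\langle\psi'\rangle+\eps^{-2}\bigl(\langle\psi^2\rangle-\langle\psi\rangle^2\bigr)\quad(s<K).
\]
This gives the two bounds, the continuity and the terminal value.

The process $L_s=H(s,\eps\beta_s)/H(0,0)$ is a positive martingale, and $dL_s=\eps^{-1}\theta(s,\eps\beta_s)L_s\,d\beta_s$. By Girsanov's theorem, $\eps\beta$ is a weak solution of \eqref{eq:Z} under $L_K\,d\PP$. The drift is Lipschitz in space, so this solution has the law of $Z$. Finally, $L_K$ is proportional to $\exp(\eps^{-2}\Psi(\eps\beta_K))$, which yields \eqref{eq:density}.
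\end{proof}

\subsection{A comparison estimate}
We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\begin{lem}\label{lem:comp}
Let $(U,V)$ be an $\eps$-pair, and let $Z$ solve \eqref{eq:Z} with the same Brownian motion. For every $s\in[0,K]$ and for either sign,
\[
\EE(Z_s-U_s)_\pm\le Ke^{2\Lambda K}\,\EE\bigl(\psi(U_K)-V_K\bigr)_\pm .
\]
\end{lem}

\begin{proof}
Put $D_s=\theta(s,U_s)-V_s$ and $a_s=\partial_x\theta(s,U_s)$. By It\^o's formula and \eqref{eq:burgers},
\[
dD_s=-a_sD_s\,ds+\eps a_s\,d\beta_s-dV_s,\qquad s<K .
\]
Hence $D_s\exp(\int_0^sa_q\,dq)$ is a local martingale on $[0,K)$. Being bounded and continuous on $[0,K]$, it is a martingale there. Thus $D_s=\EE[D_K\exp(\int_s^Ka_q\,dq)\,|\,\mathcal G_s]$, and
\[
\EE(D_s)_\pm\le e^{\Lambda K}\,\EE(D_K)_\pm,\qquad\text{where }D_K=\psi(U_K)-V_K .
\]
Next, the noise cancels in $Z-U$, and
\[
\frac{d}{ds}(Z_s-U_s)=\theta(s,Z_s)-\theta(s,U_s)+D_s=b_s(Z_s-U_s)+D_s
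\]
for a process $b$ with $|b|\le\Lambda$. Solving this linear equation gives $(Z_s-U_s)_\pm\le e^{\Lambda K}\int_0^s(D_q)_\pm\,dq$. It remains to take expectations.
\end{proof}

\section{Zero noise limit selection}\label{se:noise}

\subsection{A criterion for selection}
We prove a statement that also covers the $N$-player game. Let $\eps$ run through a sequence in $(0,1]$ tending to $0$. For each $\eps$, we are given an $\eps$-pair $(U,V)$ and a $1$-Lipschitz function $e:\RR\to[0,1]$; their dependence on $\eps$ is left implicit. We assume that, as $\eps\to0$:
\begin{enumerate}
\item[(A1)] $\eps^{-2}\int_\RR e(x)\,dx\to0$;
\item[(A2)] $\eps^2\log p_\eps\to-\infty$, where $p_\eps=\PP\bigl(|V_K-\varphi(U_K)|>e(U_K)\bigr)$ and $\log0=-\infty$.
\end{enumerate}

\begin{prop}\label{prop:criterion}
Under {\rm(A1)} and {\rm(A2)}, the law of $(U_{k_t})_{0\le t\le T}$ converges weakly to $\frac12\delta_k+\frac12\delta_{-k}$.
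\end{prop}

\begin{proof}
Let $Z^+$ and $Z^-$ be the solutions of \eqref{eq:Z} for $\psi=\varphi+e$ and $\psi=\varphi-e$, and let $\nu=\frac12\delta_K+\frac12\delta_{-K}$.

\medskip
\emph{First step: the laws of $Z_K^\pm$ tend to $\nu$.} Set
\[
S(x)=\int_0^x\Bigl(\varphi(y)-\frac yK\Bigr)dy .
\]
This function is even. Since $r<K$, it is strictly increasing on $[0,K]$ and strictly decreasing on $[K,\infty)$, and it tends to $-\infty$ quadratically. Let $\nu_\eps$ be the probability measure with density proportional to $\exp(S/\eps^2)$. By Laplace's method, the mass that $\nu_\eps$ puts outside any neighborhood of $\{-K,K\}$ tends to $0$. As $\nu_\eps$ is symmetric, it converges to $\nu$.

By \eqref{eq:density}, the density of $Z^\pm_K$ with respect to $\nu_\eps$ is proportional to $\exp(\pm\eps^{-2}\int_0^xe)$. It therefore lies between $\exp(-2\eps^{-2}\int_\RR e)$ and $\exp(2\eps^{-2}\int_\RR e)$. By (A1), it tends to $1$ uniformly, which proves the claim.

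\medskip
\emph{Second step: the law of $U_K$ tends to $\nu$.} For both choices of $\psi$, we have $\Lambda\le C/\eps^2$ with $C=5+1/r$. The variables
\[
\bigl((\varphi-e)(U_K)-V_K\bigr)_+\qquad\text{and}\qquad\bigl((\varphi+e)(U_K)-V_K\bigr)_-
\]
are at most $2$, and they vanish outside an event of probability $p_\eps$. Lemma \ref{lem:comp} and (A2) give
\[
\EE(Z_K^--U_K)_++\EE(U_K-Z_K^+)_+\le4Ke^{2CK/\eps^2}p_\eps\longrightarrow0 .
\]
So, for every bounded, non-decreasing and Lipschitz function $\chi$,
\[
\EE\chi(Z_K^-)-o(1)\le\EE\chi(U_K)\le\EE\chi(Z_K^+)+o(1),
\]
and $\EE\chi(U_K)\to\int\chi\,d\nu$ by the first step. Any smooth compactly supported function is a difference of two such functions, and the claim follows.

\medskip
\emph{Third step: the endpoint determines the path.} Let $\zeta=1$ if $U_K\ge0$ and $\zeta=-1$ otherwise. Since $|V|\le1$, we have $|V-\zeta|=1-\zeta V$. Therefore
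\[
\sup_{s\le K}|U_s-\zeta s|\le\int_0^K(1-\zeta V_s)\,ds+\eps\sup_{s\le K}|\beta_s|
\le K-|U_K|+2\eps\sup_{s\le K}|\beta_s| .
\]
By the second step, the right-hand side tends to $0$ in probability and $\PP(\zeta=1)\to1/2$. Setting $s=k_t$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Let $\mu$ be continuous and adapted to $(\cF_t^B)$. Since $W$ and $B$ are independent, $h_t=\EE[g(\mu_T)\,|\,\cF_t]$ is adapted to $(\cF^B_t)$ as well. Conditioning \eqref{eq:state} on $\cF_T^B$, we see that $\mu$ is an equilibrium if and only if
\[
w_t^{-1}\mu_t=-\int_0^th_s\,dk_s+\sigma_0\int_0^tw_s^{-1}\,dB_s,\qquad t\in[0,T].
\]
With $U_{k_t}=w_t^{-1}\mu_t$ and $V_{k_t}=-h_t$, equilibria thus correspond to $\sigma_0$-pairs, in the filtration of $\beta$, that satisfy $V_K=\varphi(U_K)$.

Take $\psi=\varphi$ and $\eps=\sigma_0$ in Lemma \ref{lem:CH}. By It\^o's formula and \eqref{eq:burgers}, $(Z_s,\theta(s,Z_s))_{s\le K}$ is such a pair. By Lemma \ref{lem:comp}, every such pair has $U=Z$. This proves existence and uniqueness. The convergence is Proposition \ref{prop:criterion} with $e=0$ and $p_\eps=0$. \qed

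\begin{rem}
In (A1), $o(\eps^2)$ cannot be replaced by $O(\eps^2)$. Indeed, let $e$ be $c\eps^2$ times a fixed Lipschitz probability density supported in $[-r/2,r/2]$, with $c>0$, and take $\psi=\varphi+e$. For small $\eps$, $(Z,\theta(\cdot,Z))$ is an $\eps$-pair with $p_\eps=0$. By \eqref{eq:density}, the limiting weights of $K$ and $-K$ are in the ratio $\exp(c)$. A uniform bound of order $1/N$ on the error in the next section would thus not be enough for this argument.
\end{rem}

\section{$N$-player limit selection}\label{se:N}

\subsection{Nash equilibria and their mean}
Existence follows from the usual monotone iteration for submodular games \cite{Topkis,DFFN}. Given a vector $(\gamma^1,\dots,\gamma^N)$ of $\cF_T$-measurable variables with values in $[-1,1]$, define the $X^i$ by \eqref{eq:state}, and then a new vector by \eqref{eq:gamma}. Both operations reverse the order, so their composition preserves it. It is also continuous in $L^1$. Its iterates from $(-1,\dots,-1)$ therefore increase to a fixed point, which gives a Nash equilibrium by Lemma \ref{lem:best}.

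Now consider any Nash equilibrium. Put $U^i_{k_t}=w_t^{-1}X^i_t$ and $V^i_{k_t}=-\EE[\gamma^i\,|\,\cF_t]$. By Lemma \ref{lem:best},
\begin{equation}\label{eq:Ui}
U^i_s=\int_0^sV^i_q\,dq+\sigma\beta^i_s,\qquad|V^i|\le1,
\end{equation}
where $\beta^1,\dots,\beta^N$ are independent Brownian motions. The averages $U=\frac1N\sum_iU^i$ and $V=\frac1N\sum_iV^i$ form an $\eps$-pair, with $\eps=\sigma/\sqrt N$ and $\beta=N^{-1/2}\sum_i\beta^i$. Moreover, $U_{k_t}=w_t^{-1}\mu^N_t$, and \eqref{eq:gamma} gives
\begin{equation}\label{eq:terminal}
V_K=\frac1N\sum_{i=1}^N\varphi(U_K+d_i),\qquad d_i=\frac{U_K-U^i_K}{N-1},\qquad\sum_{i=1}^Nd_i=0 .
\end{equation}

\subsection{The error in the terminal condition}
Let
\[
\ell=N^{-1/3},\qquad e(x)=\frac{\bigl(2\ell-\bigl||x|-r\bigr|\bigr)_+}{r\sqrt N}.
\]
The graph of $e$ consists of two small tents, centered at the kinks $\pm r$ of $\varphi$.

\begin{lem}\label{lem:error}
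For all large $N$,
\[
\PP\bigl(|V_K-\varphi(U_K)|>e(U_K)\bigr)\le2^{N/2}\exp\Bigl(-\frac{N^{4/3}}{16\sigma^2K}\Bigr).
\]
\end{lem}

\begin{proof}
\emph{First step.} We show that $|V_K-\varphi(U_K)|\le e(U_K)$ on the event $G=\{\sum_id_i^2\le\ell^2\}$. On this event, $\max_i|d_i|\le\ell$ and, by the Cauchy--Schwarz inequality, $\frac1N\sum_i|d_i|\le\ell/\sqrt N$.

If $||U_K|-r|>\ell$, then $\varphi$ is affine on $[U_K-\ell,U_K+\ell]$. Since the $d_i$ sum to zero, \eqref{eq:terminal} gives $V_K=\varphi(U_K)$. If $||U_K|-r|\le\ell$, we use that $\varphi$ is $1/r$-Lipschitz:
\[
|V_K-\varphi(U_K)|\le\frac1{rN}\sum_i|d_i|\le\frac{\ell}{r\sqrt N}\le e(U_K).
\]

\emph{Second step.} We bound the probability of $G^c$. By \eqref{eq:Ui},
\[
(N-1)^2\sum_id_i^2=\sum_i(U_K^i-U_K)^2\le\sum_i(U_K^i)^2\le2NK^2+2\sigma^2\sum_i(\beta_K^i)^2 .
\]
For large $N$, we have $(N-1)^2\ell^2-2NK^2\ge\frac12N^{4/3}$, so $\sum_i(\beta^i_K)^2\ge N^{4/3}/(4\sigma^2)$ on $G^c$. Since $\EE\exp\bigl(\sum_i(\beta_K^i)^2/(4K)\bigr)=2^{N/2}$, Markov's inequality gives the result.
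\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(iii)}
For large $N$, the function $e$ is $1$-Lipschitz with values in $[0,1]$. Recall that $\eps^2=\sigma^2/N$. We have
\[
\eps^{-2}\int_\RR e\le\frac N{\sigma^2}\cdot\frac{8\ell^2}{r\sqrt N}=\frac{8}{r\sigma^2}\,N^{-1/6}\longrightarrow0,
\]
which is (A1). By Lemma \ref{lem:error},
\[
\eps^2\log p_\eps\le\frac{\sigma^2\log2}2-\frac{N^{1/3}}{16K}\longrightarrow-\infty,
\]
which is (A2). Proposition \ref{prop:criterion} completes the proof. \qed

\end{document}
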